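\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\title{Sudakov-Free Transversity Observables\\ with a Transverse Momentum Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known Collins asymmetries that are free of Sudakov factors require an
integration over all transverse momenta, including the region dominated by
hard gluon radiation. This requirement is removed here. For an arbitrary
cut, polynomial weights are constructed for which both the Sudakov factor
and the hard gluon background cancel to any prescribed order, in
semi-inclusive DIS and in electron-positron annihilation. The simplest
weights involve Legendre polynomials and postpone the first Sudakov
logarithm from order $\alpha_s$ to order $\alpha_s^3$. A nonperturbative
version of the cancellation is also derived. It is shown that no single
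weight can make it exact.
\end{abstract}

\section{Transversity}

The transversity distribution $h_1$ \cite{RS} describes the transverse
polarization of quarks in a transversely polarized proton. Since it is
chiral-odd, it can only be observed together with a second chiral-odd
function. The usual partners are the Collins function $H_1^\perp$
\cite{Collins93} and the interference fragmentation function (IFF)
\cite{JJT}. Both have to be measured in $e^+e^-$ annihilation \cite{BJM,AC}.

Boer \cite{Boer} compared these options and identified a difficulty with the
first. Collins asymmetries at fixed transverse momentum $Q_T$ are diluted by
a Sudakov factor, which depends on the hard scale $Q$ and is partly
nonperturbative. One moment of each asymmetry escapes this: the $Q_T$ moment
in semi-inclusive DIS (SIDIS) and the $Q_T^2$ moment in $e^+e^-$
annihilation. But these moments extend over all $Q_T$, and the second one is
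dominated by hard gluon radiation. A cut $Q_T<Q_c$ reduces the radiation and
brings the Sudakov factor back. We will show how to be rid of both.

\section{Weighted transversity asymmetries}

Weighting with powers of $Q_T$ goes back to Refs.\ \cite{KM,BM,BJM}. The
closest later work is the Bessel weighting of Boer, Gamberg, Musch and
Prokudin \cite{BGMP}. It yields a Sudakov-free ratio $r(b)$ of transverse
momentum dependent (TMD) functions at each impact parameter $b$. The Bessel
weights again extend over all $Q_T$. Ref.\ \cite{BGMP} estimates the errors
due to a cut and due to the large-$Q_T$ correction (the $Y$ term), but does
not cancel them. Cuts are used in practice; BaBar, for instance, requires
$Q_T<3.5$~GeV \cite{BaBar}.

Qiu, Rogers and Wang \cite{QRW} argued that sharply cut moments are subject
to TMD evolution. Cut or smoothly weighted integrals of an {\em
individual\/} TMD function have been related to collinear functions in Refs.\
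\cite{EMSS,TMM,Keller}. There the rapidity scale can be chosen freely,
whereas in a cross section it is set by $Q$. For the $e^+e^-$ background an
analogue of the Lam-Tung relation is available, but only at order $\alpha_s$
\cite{Boer09}.

We obtain the following results for observables built from events with
$Q_T<Q_c$ only.
\begin{enumerate}
\item The weight in the numerator determines a matching weight in the
denominator, for which the asymmetry is exactly an average of $r(b)$
(Sec.\ \ref{s:sidis}).
\item There are polynomial weights for which it equals $r$ at a chosen
impact parameter to any prescribed order, or any prescribed logarithmic
accuracy. No fixed weight achieves this to all orders (Sec.\ \ref{s:order}).
\item The same weights can be made to cancel the $Y$ term, and with it the
hard gluon background, to any fixed order in $\alpha_s$ and $Q_c/Q$. Its
coefficients need not be known (Sec.\ \ref{s:ee}).
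\item The Sudakov dependence can also be made arbitrarily small when the cut
lies in the nonperturbative region (Sec.\ \ref{s:low}).
\end{enumerate}
TMD factorization \cite{CSS,CollinsBook} is taken as given, and further
inputs are stated where they are used. Two of the ideas have familiar
counterparts. Dividing the average of a weight by that of its derivative is
standard in robust estimation of a location parameter \cite{Huber}. Removing
error terms of known form by moment conditions is the principle of Richardson
extrapolation.

\section{Collins effect asymmetries}

\subsection{Collins effect in semi-inclusive DIS}\label{s:sidis}

Consider $e\,p^\uparrow\to e'\pi X$, with $Q_T=|\boldsymbol P^\pi_\perp|/z$
and Collins angle $\phi_C$. The relevant part of the cross section is
\begin{equation}
d\sigma\propto (1-y+\tfrac12y^2)\,F_0
+(1-y)\,|\boldsymbol S_T|\sin\phi_C\,F_1 .
\end{equation}
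At leading power in $Q_T/Q$ one has \cite{CollinsBook,BGMP}
\begin{equation}\label{F}
F_0=\int_0^\infty\frac{db\,b}{2\pi}J_0(bQ_T)\,E(b),\qquad
F_n=M^n\!\int_0^\infty\frac{db\,b}{2\pi}\,b^nJ_n(bQ_T)\,r(b)E(b),
\end{equation}
with $n=1$, $M=M_\pi$ and
\begin{equation}\label{Er}
E(b)=e^{-S(b,Q)}\sum_a e_a^2\,\tilde f_1^a\tilde D_1^a,\qquad
r(b)=\frac{\sum_a e_a^2\,\tilde h_1^a(x,b)\,\tilde H_1^{\perp(1)a}(z,b)}
{\sum_a e_a^2\,\tilde f_1^a(x,b)\,\tilde D_1^a(z,b)} .
\end{equation}
The TMD functions are taken at fixed scales. All $Q$ dependence, including
the hard factor, resides in $S$, which does not depend on spin or
flavor.\footnote{From three loops on the hard factor has a flavor dependent
singlet term, which we absorb in $e_a^2$. It makes $r$ depend on
$\alpha_s^3(Q)$, without Sudakov logarithms, just as for Bessel weighting.}
At tree level $r(0)$ is the normalized moment of Ref.\ \cite{Boer}. We keep
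$n$ general, because $n=2$ and $n=0$ will be needed later.

With $u=Q_T^2/Q_c^2$, define the asymmetry $A={\cal N}/{\cal D}$ by
\begin{equation}\label{A}
{\cal N}=\int_{Q_T<Q_c}\!d^2\boldsymbol q_T\,
\frac{Q_T^n\,w(u)}{2^nn!\,M^n}\,F_n,\qquad
{\cal D}=\int_{Q_T<Q_c}\!d^2\boldsymbol q_T\;v(u)\,F_0 .
\end{equation}
The conventional cut moment has $w=v=1$. To see what goes wrong with it, take
$r$ constant and $E\propto b^{-2\sigma}$ with $0<\sigma<1$. This is the local
form of the Sudakov factor, with
$\sigma\simeq(C_F\alpha_s/\pi)\ln(Q^2/Q_c^2)$. Then
$F_0\propto Q_T^{2\sigma-2}$ and
$F_n=rM^nQ_T^n(-Q_T^{-1}\partial/\partial Q_T)^nF_0$, so that
\begin{equation}\label{sharp}
A\big|_{w=v=1}=r\prod_{k=1}^n\Big(1-\frac{\sigma}{k}\Big).
\end{equation}
The Sudakov logarithm thus enters at order $\alpha_s$, and its effect is of
order one when $\sigma$ is.

Now let $w$ have a zero of order at least $n$ at $u=1$, and choose the {\em
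matching\/} weight
\begin{equation}\label{match}
v(u)=\frac1{n!}\frac{d^n}{du^n}\big[u^nw(u)\big].
\end{equation}
Insert Eq.\ (\ref{F}) in Eq.\ (\ref{A}) and put $\xi=bQ_c$. In ${\cal D}$ we
integrate by parts $n$ times, using
$(-\partial_u)^nJ_0(\xi\sqrt u)=(\xi/2)^nu^{-n/2}J_n(\xi\sqrt u)$. No
boundary terms arise, and ${\cal N}$ and ${\cal D}$ acquire the same kernel:
\begin{equation}\label{avg}
{\cal N}=\int_0^\infty\frac{db}{b}\,\rho(bQ_c)\,r(b)E(b),\qquad
{\cal D}=\int_0^\infty\frac{db}{b}\,\rho(bQ_c)\,E(b),
\end{equation}
\begin{equation}\label{rho}
\rho(\xi)=\frac{\xi^2}{2}\int_0^1du\,v(u)J_0(\xi\sqrt u)
=\frac{2}{n!}\Big(\frac\xi2\Big)^{n+2}\!\int_0^1du\,u^{n/2}w(u)J_n(\xi\sqrt u).
\end{equation}
If $r$ is constant, then $A=r$ exactly, for every cut and every Sudakov
factor. This covers the model behind the suppression estimates of Refs.\
\cite{Boer,Boer01} (see Eqs.\ (45) and (46) of the latter). Conversely, if
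$A=r$ for constant $r$ and all $E$, the two kernels must coincide, and
inverting the Hankel transform gives Eq.\ (\ref{match}).

The simplest solution is $w=(1-u)^n$. By Rodrigues' formula $v$ is then the
Legendre polynomial $P_n(1-2u)$. In SIDIS this means
\begin{equation}\label{leg1}
w=1-u,\qquad v=1-2u .
\end{equation}

In QCD $r$ does depend on $b$, so we need more freedom. For $w=(1-u)^p$,
Sonine's integral \cite{Watson} gives
\begin{equation}\label{rhop}
\rho_p(\xi)=\frac{2\,p!}{n!}\Big(\frac\xi2\Big)^{n+1-p}J_{n+p+1}(\xi).
\end{equation}
Let $\hat w(s)=\int_0^1du\,u^{s-1}w(u)$. Weber's integral \cite{Watson},
applied to Eq.\ (\ref{rho}) and continued in $s$, gives
\begin{equation}\label{mellin}
{\cal M}(s)\equiv\int_0^\infty\frac{d\xi}{\xi}\,\rho(\xi)
\Big(\frac\xi2\Big)^{-2s}=\frac{\Gamma(n+1-s)}{n!\,\Gamma(s)}\,\hat w(s).
\end{equation}
For $w=\sum_{p=p_0}^Pc_p(1-u)^p$ with $p_0\ge n$, the integral converges for
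$-\frac14<s<n+1$, and
\begin{equation}\label{Pi}
\hat w(s)=\frac{\Gamma(s)\,\Pi(s)}{\Gamma(P+1+s)},\qquad
\Pi(s)=\sum_{p=p_0}^Pc_p\,p!\prod_{k=p+1}^P(k+s).
\end{equation}
The products have degrees $0,1,\dots,P-p_0$. Hence {\em $\Pi$ can be any
polynomial of degree at most $P-p_0$}, and the $c_p$ follow from a triangular
linear system.

\subsection{Sudakov factors beyond leading order}\label{s:order}

Let $Q_c\gg\Lambda_{\rm QCD}$ and choose an impact parameter $B$, with $BQ_c$
held fixed. With $b_0=2e^{-\gamma_E}$, define
\begin{equation}
t=\ln\frac bB,\qquad \alpha=\alpha_s(b_0/B),\qquad
\sigma=\frac{C_F\alpha}{\pi}\ln\frac{Q^2B^2}{b_0^2}.
\end{equation}
We allow $\sigma$ to be of order one, $0\le\sigma<n+1$. Two inputs will be
used.

The first is the standard small-$b$ form \cite{CSS,CollinsBook}. Up to a
$b$-independent factor and power corrections, $E$ and $rE$ equal
\begin{equation}\label{css}
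\exp\Big\{-\int_{b_0^2/b^2}^{Q^2}\frac{d\mu^2}{\mu^2}
\Big[{\cal A}(\alpha_s(\mu))\ln\frac{Q^2}{\mu^2}
+{\cal B}(\alpha_s(\mu))\Big]\Big\}
\end{equation}
times collinear functions at the scale $b_0/b$, convoluted with power series
in $\alpha_s(b_0/b)$. Here ${\cal A}=C_F\alpha_s/\pi+\dots$ and
${\cal B}=O(\alpha_s)$. The Collins function involves collinear functions of
twist three. Their evolution equations need not close; we only use that each
derivative with respect to $\ln b$ costs a factor $\alpha_s$. As usual,
momentum fractions are kept away from the end points and collinear quantities
count as order one. Taylor expansion in $t$ then gives
\begin{equation}\label{exp}
\ln\frac{E(b)}{E(B)}=-2\sigma t+\sum_{k\ge1}\alpha^kg_k(t),\qquad
r(b)-r(B)=\sum_{k\ge1}\alpha^kr_k(t).
\end{equation}
The $g_k$ and $r_k$ are polynomials that vanish at $t=0$, of degree at most
$k+1$ and $k$ respectively. The logarithm of $Q$ enters $g_k$ only through
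$\sigma$. For $|t|\le\eta/\alpha$, with $\eta$ small and fixed, the
remainders after order $\alpha^K$ and their $t$ derivatives are
$O(\alpha^{K+1}(1+|t|)^{K+2})$.

The second input is that long distances give no enhancement. We assume that
$E$, $rE$ and their first $t$ derivatives are bounded for all $t$ by
\begin{equation}\label{bound}
C\,E(B)\,e^{\kappa|t|}\max(1,e^{-2\sigma t}),\qquad
\kappa<\min(\tfrac12,\,2n+2-2\sigma).
\end{equation}
For $t<0$ this follows from Eq.\ (\ref{css}), since both the coupling and
$\ln(Q^2b^2)$ decrease as $b$ decreases. For $t>0$ it is far weaker than the
Gaussian or exponential damping used in fits.

The main result can now be stated. {\em For every $N\ge1$ and every reference
value $0\le\sigma_*<n+1$ there is a polynomial $w$, depending only on $n$,
$N$, $\sigma_*$ and $BQ_c$, such that for small $\alpha$ and
$|\sigma-\sigma_*|$}
\begin{equation}\label{main}
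A=r(B)+O\Big(\alpha\,\big[\alpha+(\sigma-\sigma_*)^2\big]^N\Big).
\end{equation}
For $\sigma_*=0$ the weights do not depend on $Q$, and $A$ agrees with the
Bessel-weighted ratio through order $\alpha_s^N$. For $\sigma_*=\sigma$ the
error is $O(\alpha^{N+1})$ even when $\alpha\ln Q$ is of order one. All terms
through N$^{N+1}$LL then cancel, although only the one-loop coefficient in
$\sigma$ enters the weights.

To construct $w$, take $p_0=n+1$ and $P\ge p_0+2N$. Require that $\Pi(s)$
agrees with
\begin{equation}\label{target}
n!\,\Big(\frac{BQ_c}{2}\Big)^{-2s}\,\frac{\Gamma(P+1+s)}{\Gamma(n+1-s)}
\end{equation}
through order $(s-\sigma_*)^{2N}$. By Eqs.\ (\ref{mellin}) and (\ref{Pi}),
$\int dt\,\rho\,e^{-2st}=1+O((s-\sigma_*)^{2N+1})$, that is,
\begin{equation}\label{moments}
\int dt\,\rho\,e^{-2\sigma_*t}\,t^j=\delta_{j0},\qquad 0\le j\le2N .
\end{equation}

To prove Eq.\ (\ref{main}), write $E(b)=E(B)\,e^{-2\sigma_*t+G(t)}$. Eq.\
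(\ref{avg}) becomes
\begin{equation}\label{diff}
A-r(B)=\frac{\int dt\,\rho\,e^{-2\sigma_*t}\,[r(b)-r(B)]\,e^{G}}
{\int dt\,\rho\,e^{-2\sigma_*t}\,e^{G}} .
\end{equation}
Put $\epsilon^2=\alpha+(\sigma-\sigma_*)^2$, and count $\sigma-\sigma_*$ as
order $\epsilon$ and $\alpha$ as order $\epsilon^2$. The exponent is
$G=-2(\sigma-\sigma_*)t+\sum_k\alpha^kg_k$. Since $k+1\le2k$, the terms of
order $\epsilon^m$ in $G$, and hence in $e^G$, have degree at most $m$ in
$t$. Since $k\le2(k-1)+1$, the terms of order $\alpha\epsilon^m$ in
$[r(b)-r(B)]e^G$ have degree at most $m+1$. They also vanish at $t=0$. By
Eq.\ (\ref{moments}), all those with $m\le2N-1$ integrate to zero.

It remains to bound the rest. By Eq.\ (\ref{rhop}),
$|\rho|\le Ce^{(2n+2)t}$ for $t<0$ and $|\rho|\le Ce^{-t/2}$ for $t>0$. So
$\rho\,e^{-2\sigma_*t}$ decays exponentially in both directions. For
$|t|\le\eta/\alpha$ we have $|G|\le\kappa'|t|$, where $\kappa'$ is as small
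as we like if $\epsilon$ and $\eta$ are small. The remainder in this region
is at most $C\alpha\epsilon^{2N}(1+|t|)^ce^{\kappa'|t|}$ for some $c$, and
its integral is $O(\alpha\epsilon^{2N})$. For $|t|>\eta/\alpha$, both the
polynomial terms and, by Eq.\ (\ref{bound}), the full integrand contribute
$O(e^{-c'/\alpha})$ with $c'>0$. This is a power of $\Lambda_{\rm QCD}/Q_c$,
like the power corrections to Eq.\ (\ref{css}), and is smaller than any power
of $\alpha$. In the same way the denominator of Eq.\ (\ref{diff}) is
$1+O(\epsilon)$. This proves Eq.\ (\ref{main}).

The proof also applies to $p_0=n$. Indeed
$\rho_n=\rho_{n+1}+\xi\rho_{n+1}'/(2n+2)$, so one integration by parts
restores the decay at large $t$, at the cost of one $t$ derivative of the
other factors.

For the Legendre weights, $\rho=\xi J_{2n+1}(\xi)$ and
\begin{equation}
{\cal M}(s)=\frac{\Gamma(n+1-s)}{\Gamma(n+1+s)}
=\exp\big[-2s\,\psi(n+1)+O(s^3)\big],
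\end{equation}
where $\psi$ is the digamma function. The case $n=0$ of this factor is known
from resummation in $Q_T$ space \cite{FNR}. Because the exponent has no $s^2$
term, Eq.\ (\ref{moments}) holds with $N=1$, $\sigma_*=0$ and
\begin{equation}\label{scale}
b_0/B=Q_c\,\exp\Big(-\sum_{k=1}^n\frac1k\Big).
\end{equation}
The first Sudakov logarithm therefore appears at order $\alpha_s^3$, to be
compared with order $\alpha_s$ in Eq.\ (\ref{sharp}).

When $\sigma$ is not small, one can still satisfy the $j=1$ condition in Eq.\
(\ref{moments}) at $\sigma_*=\sigma$ by adjusting $B$. For any of our weights
with ${\cal M}(\sigma)\ne0$, the same argument gives
\begin{equation}\label{Bsigma}
A=r(B_\sigma)+O(\alpha^2),\qquad
\ln\frac{B_\sigma Q_c}{2}=-\frac{{\cal M}'(\sigma)}{2{\cal M}(\sigma)} .
\end{equation}
For the Legendre weights the last expression is
$\frac12[\psi(n+1-\sigma)+\psi(n+1+\sigma)]$. Take $\sigma=\frac12$ as an
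example. The conventional cut moment (\ref{sharp}) is then reduced to $1/2$
of its value for $n=1$ and to $3/8$ for $n=2$. With Legendre weights,
$\ln B_\sigma$ merely shifts by $\frac43-2\ln2$ and $\frac{41}{30}-2\ln2$.
The scale of the collinear functions changes by 5\% and 2\%.

Finally, {\em no bounded, $Q$-independent weights with a cut remove the
Sudakov dependence to all orders}, unless $r_1=0$. At order $\alpha^0$ the
asymmetry is $r$ times the ratio of the Mellin transforms of the two kernels.
This ratio is independent of $\sigma$ only if Eq.\ (\ref{match}) holds up to
normalization. At order $\alpha$, Eq.\ (\ref{Bsigma}) then requires
${\cal M}(s)=Ce^{as}$ on an interval. By Eq.\ (\ref{mellin}) and analyticity,
\begin{equation}
\hat w(s)=n!\,Ce^{as}\,\Gamma(s)/\Gamma(n+1-s)\qquad\mbox{for all }s>0 .
\end{equation}
The right-hand side grows factorially along the half-integers, while
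$|\hat w(s)|\le\sup|w|/s$. Hence $C=0$ and $w=0$. In this sense Eq.\
(\ref{main}) is the most that can be achieved.

\subsection{Collins effect in $e^+e^-\to\pi^+\pi^-X$}\label{s:ee}

For two nearly back-to-back pions one has \cite{BJM,Boer01}
\begin{equation}
d\sigma\propto(1+\cos^2\theta)\,F_0+\sin^2\theta\cos2\phi\;F_2 .
\end{equation}
Eq.\ (\ref{F}) now holds with $n=2$. In Eq.\ (\ref{Er}), $\tilde f_1$ and
$\tilde h_1$ are replaced by the antiquark functions $\tilde D_1$ and
$\tilde H_1^{\perp(1)}$ of the second pion. All of the above applies. The
Legendre weights are
\begin{equation}
w=(1-u)^2,\qquad v=1-6u+6u^2 .
\end{equation}

The additional problem here is hard gluon radiation. At order $\alpha_s$ it
contributes
\begin{equation}\label{bg}
\delta F_2=\frac{\alpha_s}{Q^2}\Big[c_1\ln\frac{Q^2}{Q_T^2}+c_0\Big]
\end{equation}
up to higher powers of $Q_T/Q$ \cite{Boer09,BV}. With $w=1$ this adds a term
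of order $\alpha_sQ_c^4/(M^2Q^2)$ to ${\cal N}$, which grows rapidly with the
cut.

Eq.\ (\ref{bg}) is the first term of an expansion in powers and logarithms.
For $\Lambda_{\rm QCD}\ll Q_T\ll Q$, the terms omitted from Eq.\ (\ref{F})
take the form
\begin{equation}\label{Y}
\delta F_0=\sum_{s>0}\sum_ja_{sj}\,u^{s-1}\ln^ju,\qquad
\delta F_n=\sum_{s>0}\sum_jb_{sj}\,u^{s-1-n/2}\ln^ju ,
\end{equation}
with finitely many terms up to any given order in $\alpha_s$ and $Q_T/Q$.
This is the usual form of the small-$Q_T$ expansion of fixed-order results;
see Refs.\ \cite{BV,Lyu} for the crossed process. It is the only property of
the background that we assume. Eq.\ (\ref{bg}) has $s=2$ and $j=0,1$.

A term $(s,j)$ contributes to ${\cal N}$ in proportion to $\hat w^{(j)}(s)$.
Its contribution to ${\cal D}$ is proportional to the $j$th $s$ derivative of
\begin{equation}
\int_0^1du\,u^{s-1}v(u)=\hat w(s)\prod_{k=1}^n\Big(1-\frac sk\Big),
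\end{equation}
which follows from Eq.\ (\ref{match}) by partial integration. Both
contributions vanish if $\Pi$ has a zero of order $j+1$ at $s$. The integrals
converge at $u=0$, so the region $Q_T\lesssim\Lambda_{\rm QCD}$, where Eq.\
(\ref{Y}) does not apply, only gives corrections suppressed by powers of
$\Lambda_{\rm QCD}/Q$.

These zeros can be imposed together with condition (\ref{target}), provided
$\sigma_*$ is not one of the exponents $s$. The choice $\sigma_*=0$ always
qualifies. The result is a Hermite interpolation problem for $\Pi$, which has
a solution once $P-p_0+1$ is at least the number of conditions. Therefore
{\em one polynomial weight gives Eq.\ (\ref{main}) and cancels the $Y$ term,
in numerator and denominator, to any prescribed order in $\alpha_s$ and
$Q_c/Q$}. This holds for every $n$, hence also in SIDIS. The statement about
the $Y$ term is a fixed-order one; we do not resum its logarithms.

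The lowest weight that removes Eq.\ (\ref{bg}) has $p_0=2$, $P=4$ and
$\Pi=6(s-2)^2$. Explicitly,
\begin{equation}\label{wbg}
\begin{aligned}
w&=(1-u)^2(1-7u+9u^2),\\
v&=1-27u+144u^2-250u^3+135u^4 .
\end{aligned}
\end{equation}
One checks directly that $\int_0^1du\,u\,w=\int_0^1du\,u\ln u\;w=0$. For
$\sigma<2$ this weight obeys Eq.\ (\ref{Bsigma}), with
${\cal M}(s)=3(2-s)^2\,\Gamma(3-s)/\Gamma(5+s)$.

\subsection{Cuts in the nonperturbative region}\label{s:low}

The scale in Eq.\ (\ref{scale}) is $0.37\,Q_c$ in SIDIS and $0.22\,Q_c$ in
$e^+e^-$ annihilation, and it is lower still for Eq.\ (\ref{wbg}). At
present-day energies it will often be too low for perturbation theory. Eq.\
(\ref{avg}) remains exact at leading power, and we draw two nonperturbative
conclusions from it.

First, take $w=(1-\sqrt u)^{n+2}$. By Eq.\ (\ref{rho}),
$\xi^{-2n-2}\rho(\xi)$ is a positive multiple of the Fourier transform of
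$(1-|\boldsymbol k|)_+^{n+2}$ in $2n+2$ dimensions. The function
$(1-|\boldsymbol k|)_+^{\ell}$ is positive definite in $d$ dimensions for
integer $\ell\ge\lfloor d/2\rfloor+1$ (Askey's theorem, see Ref.\
\cite{Wendland}). Thus $\rho\ge0$, and whenever $E\ge0$,
\begin{equation}
\inf_b r(b)\le A\le\sup_b r(b).
\end{equation}
The bounds do not depend on $Q$, on $Q_c$ or on the Sudakov factor. No
counterpart of the dilution (\ref{sharp}) can occur.

Second, fix $Q_c$, $B$ and constants $c,C>0$. Normalize $E(B)=1$, and
consider all $E$ and $r$ for which $|E|$ and $|rE|$ are at most $Ce^{-cb}$
and have derivatives bounded by $C$ on $[B/2,2B]$. Such a class can
accommodate a whole range of $Q$ and of nonperturbative Sudakov factors. {\em
For every $\delta>0$ there is a polynomial $w$ such that $|A-r(B)|<\delta$
throughout the class. It can be chosen to cancel any finite set of terms in
Eq.\ (\ref{Y}) as well.}

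To show this, let ${\cal W}$ be the space of polynomials that are divisible
by $(1-u)^n$ and satisfy the chosen conditions $\hat w^{(j)}(s)=0$. We claim
that their kernels $\rho(bQ_c)$ are dense in $X=L^1(e^{-cb}db/b)$. By the
Hahn-Banach theorem it suffices to show that a bounded function $f$
orthogonal to all of them vanishes. Define
\begin{equation}
T(q)=\int_0^\infty db\,b^{n+1}J_n(bq)\,e^{-cb}f(b).
\end{equation}
This is analytic for $|{\rm Im}\,q|<c$, bounded for real $q$, and tends to
zero as $q\to\infty$. By Eq.\ (\ref{rho}), the functional
$w\mapsto\int_0^1du\,u^{n/2}w(u)\,T(Q_c\sqrt u)$ vanishes on ${\cal W}$. On
the polynomials divisible by $(1-u)^n$ it is therefore a linear combination
of the functionals $\hat w^{(j)}(s)$. An integrable function on $(0,1)$ is
determined by its moments, so
\begin{equation}
T(Q_c\sqrt u)=\sum_{s,j}\lambda_{sj}\,u^{s-1-n/2}\ln^ju
\end{equation}
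for $0<u<1$, and by analyticity for all $u>0$. A nonzero sum of this kind
cannot both stay bounded as $u\to0$ and vanish as $u\to\infty$. Hence $T=0$
and $f=0$, which proves the claim.

Now take $\chi\ge0$ with $\int\chi\,db/b=1$, supported in $|b-B|<\delta'$,
and choose $w\in{\cal W}$ with $\|\rho-\chi\|_X<\delta'$. Eq.\ (\ref{avg})
gives ${\cal D}=1+O(\delta')$ and ${\cal N}=r(B)+O(\delta')$, uniformly in
the class. For small enough $\delta'$ the statement follows.

These cancellations have a price. Weights of high degree oscillate and can be
large, which amplifies statistical errors and any power corrections that have
not been cancelled. We have not estimated how high a degree the present data
can support. The explicit weights of low degree given above are the natural
ones to try first.

\section{Interference fragmentation functions}

IFF asymmetries obey collinear factorization when the transverse momentum of
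the pion pair is integrated over. If it is cut, the TMD description applies
and Eq.\ (\ref{F}) holds with $n=0$. The Collins function is then replaced by
the TMD version of the IFF, averaged over the direction of $\boldsymbol b$.
The mixed asymmetry with one pion in one jet and a pair in the other,
proposed as a cross-check in Ref.\ \cite{Boer} and worked out at tree level
in Ref.\ \cite{MKT}, has $n=1$.

The three $e^+e^-$ asymmetries can be given the same kernel. Use
$w=(1-\sqrt u)^4$ for the double Collins asymmetry, $(2u)^{-1}d(u^2w)/du$ for
the mixed one and $\frac12d^2(u^2w)/du^2$ for the double IFF one. These have
the same $v$, and therefore the same $\rho\ge0$. Let $X_C^a(b)$ and
$X_I^a(b)$ be the real Collins and interference functions, each at fixed
kinematics, and take the charge conjugate systems in the second jet. Up to
conventional signs, the three numerators are
\begin{equation}
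{\cal N}_{ij}=\int_0^\infty\frac{db}{b}\,\rho(bQ_c)\,e^{-S(b,Q)}
\sum_ae_a^2\,X_i^a(b)X_j^a(b),\qquad i,j\in\{C,I\}.
\end{equation}
The Cauchy-Schwarz inequality gives
\begin{equation}
{\cal N}_{CI}^2\le|{\cal N}_{CC}\,{\cal N}_{II}| .
\end{equation}
At leading power this holds to all orders, for every cut and every Sudakov
factor. It turns the cross-check into a test that needs no model for the
transverse momentum dependence.

\end{document}
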